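\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Nc{{\mathcal N}}
\def\Pc{{\mathcal P}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Decoupling for surfaces of revolution]{A short proof of decoupling for real analytic surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the decoupling theorem of Bourgain, Demeter and Kemp for real analytic surfaces of revolution in $\R^3$. One Taylor expansion covers the torus, the perturbed cone and the nondegenerate surfaces at once, and no earlier decoupling theorem is assumed.
\end{abstract}
\maketitle

\section{Background and the main result}

Let $\gamma:[\frac12,2]\to\R$ be real analytic and nonconstant, and let $S$ be the surface parametrized by
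$$\Phi(\rho,\theta)=(\rho\cos\theta,\rho\sin\theta,\gamma(\rho)),\qquad \tfrac12\le\rho\le2,\quad 0\le\theta<2\pi.$$
We write $\Nc_\delta(S)$ for its $\delta$-neighborhood. As in \cite{BDK}, a set $\tau$ is an \emph{essentially flat box} if $R_\tau\subset\tau\subset1000R_\tau$ for some rectangular box $R_\tau$. All norms are taken over $\R^3$.

The Gaussian curvature of $S$ is a positive multiple of $\gamma'\gamma''$. When it has no zeros, Bourgain and Demeter \cite{BD1}, \cite{BD2} decoupled $\Nc_\delta(S)$ into boxes of dimensions $\delta^{1/2}\times\delta^{1/2}\times\delta$. They also treated the cone and the cylinder. Bourgain, Demeter and Kemp \cite{BDK} then removed the curvature hypothesis.

\begin{te}[Main result]
\label{main}
For each $0<\delta\le1$ there is a partition $\Pc_\delta(S)$ of $\Nc_\delta(S)$ into essentially flat boxes such that, for every $\epsilon>0$,
\begin{equation}
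\label{dec}
\Big\|\sum_{\tau\in\Pc_\delta(S)}f_\tau\Big\|_4\lesssim_{\gamma,\epsilon}\delta^{-\epsilon}|\Pc_\delta(S)|^{\frac14}\Big(\sum_{\tau\in\Pc_\delta(S)}\|f_\tau\|_4^4\Big)^{\frac14}
\end{equation}
whenever each $f_\tau\in L^4$ has Fourier support in the closure of $\tau$.
\end{te}

In particular, the $f_\tau$ may be the Fourier restrictions of a function with Fourier support in $\Nc_\delta(S)$. Our boxes have the same dimensions as those in \cite{BDK}, up to constants.

The proof in \cite{BDK} rests on the decoupling theorems for nondegenerate surfaces, for the cone and for the cylinder. It treats separately the quasi-torus, where $\gamma'$ vanishes, and the perturbed cone, where only $\gamma''$ does. Each needs its own preliminary decoupling, its own rescaling, and uniform bounds on the curvature and the $C^3$ norm of the rescaled surface. Li and Yang later covered all smooth surfaces in $\R^3$ \cite{LY1} (see also \cite{GMO}), and gave another route to surfaces of revolution through their radial and degeneracy locating principles \cite{LY2}, \cite{LY3}. These more general arguments also start from \cite{BD1}, \cite{BD2}.

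The theorems for nondegenerate surfaces and for the cone are themselves deduced from quadratic models, by an iteration due to Pramanik and Seeger \cite{PS}. We run this iteration once, directly on $S$. This removes the intermediate theorems, the distinction between the two degeneracies and all curvature computations. What makes a single iteration possible is that the model inequality holds for rectangular arrays of caps of any eccentricity. By an \emph{array} we mean a set $\Z^2\cap([k_1,k_1+M)\times[k_2,k_2+N))$ with $M,N\in\{1,2,4,\ldots\}$.

\begin{pr}
\label{model}
Let $C_0\ge1$ and $Q(\eta_1,\eta_2)=a\eta_1^2+b\eta_2^2$, with $C_0^{-1}\le|a|,|b|\le C_0$. For each $k$ in an array $R$, let $f_k\in L^4$ have Fourier support in
$$\{\eta\in\R^3:\ |(\eta_1,\eta_2)-k|\le C_0,\ \ |\eta_3-Q(\eta_1,\eta_2)|\le C_0\}.$$
Then
$$\Big\|\sum_{k\in R}f_k\Big\|_4^4\lesssim_{C_0,\epsilon}|R|^{1+\epsilon}\sum_{k\in R}\|f_k\|_4^4.$$
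\end{pr}

We define the partition in Section \ref{s2}, and deduce Theorem \ref{main} from Proposition \ref{model} in Section \ref{s3}. The proposition is not new. For square arrays it is the decoupling for the two paraboloids from \cite{BD1}, \cite{BD2}, and decoupling for the parabola reduces rectangles to squares. A reader who grants these results may stop after Section \ref{s3}.

In Section \ref{s4} we prove the proposition from Plancherel's theorem and H\"older's inequality, so Theorem \ref{main} needs neither wave packets nor multilinear Kakeya estimates. That section is a shortened form of an argument of Demeter and Wu \cite{DW}, which was in turn inspired by \cite{FSWW}. For the elliptic paraboloid, different elementary proofs with the sharp constant were found by Lai and Xu \cite{LX} and by Oliveira and Ramos \cite{OR}. Here the hyperbolic case is needed as well.

\section{A partition based on principal curvatures}
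\label{s2}

In this section and the next, implicit constants may depend on $\gamma$. We may assume that $\delta$ is small. Indeed, for $\delta\gtrsim1$ take a maximal $\delta$-separated subset of $S$ and partition $\Nc_\delta(S)$ according to the nearest point. This gives $O(1)$ sets, each lying between concentric balls of radii $\delta/2$ and $2\delta$.

Suppose that $\gamma$ is not affine. Cut $[\frac12,2]$ into finitely many intervals, on each of which $\gamma'\gamma''$ has no zero except possibly at one endpoint $r_0$. On such an interval write $t=|\rho-r_0|\in[0,\Delta]$. There are integers $m\ge1$ and $n\ge2$ such that
$$|\gamma'|\sim t^{m-1},\qquad|\gamma''|\sim t^{n-2},\qquad|\gamma'''|\lesssim t^{\max(n-3,0)}.$$
Either $m=1$ or $m=n$. We will only use that $m\le n$.

Choose $s_0\sim\delta^{1/n}$ with $\Delta/s_0$ a power of two. Following \cite{BDK}, cut the interval into the \emph{bands} $\{t\le s_0\}$ and $\{s\le t\le2s\}$, $s=s_0,2s_0,\ldots,\Delta/2$. There are $O(\log\frac1\delta)$ bands in all. For a band $I$ of length $s$, put $A=s^{m-1}$ and $B=s^{n-2}$. These are the sizes of the angular and the radial curvature. On $I$ we have
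\begin{equation}
\label{band}
|\gamma'|\lesssim A,\qquad|\gamma''|\lesssim B,\qquad|\gamma'''|\lesssim B/s,\qquad \delta/s\lesssim Bs\lesssim A.
\end{equation}
Let $\kappa>0$ be a small constant. Cut $I$ into intervals $J$ of length $\ell$ and $[0,2\pi)$ into intervals $\Theta$ of length $w$, where $s/\ell$ and $2\pi/w$ are powers of two and
\begin{equation}
\label{size}
B\ell^2,\ Aw^2\in(\kappa^2\delta/4,\kappa^2\delta].
\end{equation}
By \eqref{band} we have $\ell\lesssim\kappa s$ and $w^2\lesssim\ell^2/s$. Hence, with constants independent of $\kappa$,
\begin{equation}
\label{range}
\ell,w\gtrsim\kappa\delta^{1/2},\qquad w^2\lesssim\kappa\ell.
\end{equation}
Also $\ell\lesssim\delta^{1/n}$, so $\ell$ and $w$ tend to zero with $\delta$, uniformly over the bands.

If $\gamma$ is affine, we use the single band $I=J=[\frac12,2]$, with $s=\ell=\frac32$, $A=1$, $B=0$ and $w$ as in \eqref{size}. Then \eqref{range} still holds.

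For each pair $(J,\Theta)$, let $\tau$ consist of the points of $\Nc_\delta(S)$ with cylindrical coordinates $\rho\in J$, $\theta\in\Theta$. The intervals are taken half open, and the first and last $J$ also receive the remaining points with $\rho\le\frac12$ and $\rho\ge2$. These sets form $\Pc_\delta(S)$. Every point in the closure of $\tau$ can be written as
\begin{equation}
\label{point}
\xi=\Phi(\rho,\theta)+O(\delta),\qquad(\rho,\theta)\in J\times\Theta.
\end{equation}

The height of $\xi$ above the tangent plane to $S$ at $\Phi(r,0)$ is
$$\Lambda_r(\xi)=\xi_3-\gamma(r)-\gamma'(r)(\xi_1-r).$$
The geometry that we need is contained in the identity
\begin{equation}
\label{id}
\Lambda_r(\Phi(r+u,\theta))=\big[\gamma(r+u)-\gamma(r)-\gamma'(r)u\big]+\gamma'(r)(r+u)(1-\cos\theta).
\end{equation}

Let us check that $\tau$ is essentially flat. After a rotation, $J=[r,r+\ell]$ and $\Theta=[0,w]$. The bound $|\gamma''|\lesssim B$ persists within $O(\delta)$ of $I$. So \eqref{id} gives $|\Lambda_r|\lesssim B\ell^2+Aw^2\lesssim\kappa^2\delta$ on the part of $S$ within distance $\delta$ of $\tau$. Fix $\kappa$ so small that this bound is at most $\delta/10$ and that $w^2\le\ell/100$. Then $\tau$ is within $2\delta$ of the plane $\{\Lambda_r=0\}$. Moreover, the polar rectangle $J\times\Theta$ contains $(r,r+\frac\ell2)\times(0,\frac w2)$ and is contained in $[r-\ell,r+\ell]\times[0,2w]$. Let $R_\tau$ be the rectangular box of thickness $\delta$ whose middle section is the part of $\{\Lambda_r=0\}$ above $[r+\frac\ell8,r+\frac{3\ell}8]\times[\frac w8,\frac{3w}8]$. Since $\delta\ll\ell,w$, we get $R_\tau\subset\tau\subset100R_\tau$.

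From now on $\kappa$ is absorbed into the implicit constants.

\section{The reduction to quadratic surfaces}
\label{s3}

Fix $\epsilon$ and a band $I$, and assume for the moment that $\gamma$ is not affine. Let $K$ be a power of two, to be chosen in terms of $\gamma$ and $\epsilon$. Implicit constants will not depend on $K$. Since \eqref{dec} is trivial when $\delta$ is bounded below, we may assume that $\ell,w\le K^{-2}$. For $j\ge0$ put
$$\ell_j=\min\big(K^j\ell,\ \max(\ell,s/K^2)\big),\qquad w_j=\min\big(K^jw,\ 2\pi/K^2\big).$$
Tile $I\times[0,2\pi)$ by rectangles of size $\ell_j\times w_j$, called the \emph{cells of level $j$}. The tilings are nested, and the cells of level $0$ correspond to the boxes $\tau$. For a cell $\Omega$, let $f_\Omega$ be the sum of the $f_\tau$ over the cells of level $0$ inside it.

\begin{lem}
\label{step}
Let $M=\ell_{j+1}/\ell_j$ and $N=w_{j+1}/w_j$. Let $\Omega$ be a cell of level $j+1$, and let $\omega$ run over the $MN$ cells of level $j$ inside it. Then
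$$\|f_\Omega\|_4^4\le C_\epsilon(MN)^{1+\epsilon}\sum_\omega\|f_\omega\|_4^4,$$
where $C_\epsilon$ depends only on $\gamma$ and $\epsilon$.
\end{lem}

\begin{proof}
We have $M,N\le K$ and
\begin{equation}
\label{cube}
M^3\ell_j\le s.
\end{equation}
This is clear if $M=1$, and otherwise $M\ell_j=\ell_{j+1}\le s/K^2$.

Rotate so that $\Omega=J\times[0,w_{j+1}]$, and let $r$ be the endpoint of $J$ farther from $r_0$. Then $|r-r_0|\sim s$, even in the band $\{t\le s_0\}$, because there $\ell\sim s$. Thus $|\gamma'(r)|\sim A$ and $|\gamma''(r)|\sim B$. Put
$$\lambda=K^{2j}\delta,\qquad a=\frac{\gamma''(r)\ell_j^2}{2\lambda},\qquad b=\frac{r\gamma'(r)w_j^2}{2\lambda}.$$
By \eqref{size}, $|a|,|b|\lesssim1$. If $M>1$ then $\ell_j=K^j\ell$, so $|a|\sim1$. Likewise $|b|\sim1$ if $N>1$.

The inequality to be proved is invariant under invertible affine changes of the frequency variable. We use
$$\eta_1=\frac{\xi_3-\gamma(r)}{\gamma'(r)\ell_j},\qquad\eta_2=\frac{\xi_2}{rw_j},\qquad\eta_3=\frac{\Lambda_r(\xi)}{\lambda}.$$
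Write the points of $\Omega$ as $(\rho,\theta)=(r+\ell_jx,w_jy)$, with $|x|\le M$ and $0\le y\le N$. In the variables $(x,y)$ the cells $\omega$ are unit squares, indexed by an $M\times N$ array. A frequency $\xi$ of $f_\omega$ has the form \eqref{point} with $(\rho,\theta)\in\omega$. Note that $|\rho-r|$, $\theta$ and $\delta/w$ are all $O(K^{-2})$, and that $\delta\lesssim B\ell_j^2\lesssim\lambda$. Taylor's formula, together with \eqref{band}, \eqref{id} and \eqref{cube}, gives
\begin{align*}
\eta_1&=x+O\Big(\frac{BM^2\ell_j^2+\delta}{A\ell_j}\Big)=x+O\Big(\frac{M^2\ell_j}{s}\Big)=x+O(1/M),\\
\eta_2&=y\big(1+O(K^{-2})\big)+O(\delta/w)=y+O(1/N),\\
\eta_3&=ax^2+O\Big(\frac{BM^3\ell_j^3}{s\lambda}\Big)+by^2\big(1+O(K^{-2})\big)+O(\delta/\lambda)=ax^2+by^2+O(1).
\end{align*}
Therefore $(\eta_1,\eta_2)=(x,y)+O(1)$ and $\eta_3=a\eta_1^2+b\eta_2^2+O(1)$. If $M=1$ then $\eta_1=O(1)$, so we may replace $a$ by $1$ in the last relation. The same goes for $b$ if $N=1$. Now Proposition \ref{model} applies, with $C_0$ depending only on $\gamma$.
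\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K$ with $K^\epsilon\ge C_\epsilon$, and let $j_0$ be the least integer with $K^{j_0}\ge\delta^{-1}$. By \eqref{range}, both $\ell_j$ and $w_j$ have reached their final values at $j=j_0$, so there are at most $K^4$ cells of that level. Separate them using H\"older's inequality, and then apply Lemma \ref{step} at each level. The product of the numbers $MN$ is at most the number $P$ of boxes over $I$. Summing over these boxes, we find
$$\Big\|\sum_\tau f_\tau\Big\|_4^4\le K^{12}C_\epsilon^{j_0}P^{1+\epsilon}\sum_\tau\|f_\tau\|_4^4.$$
Here $C_\epsilon^{j_0}\le(K/\delta)^\epsilon$, $P\le|\Pc_\delta(S)|$ and $P\lesssim\delta^{-1}$. Adding the $O(\log\frac1\delta)$ bands with H\"older's inequality proves \eqref{dec}.

If $\gamma$ is affine, the radial length is not small, and we first shorten it. Take $\phi\in C_c^\infty(\R)$ with $\sum_{i\in\Z}\phi(\cdot-i)=1$. The multipliers $\phi(K^2\xi_3-i)$ split each $f_\tau$ into $O(K^2)$ pieces $f_{\tau,i}$, and $\|f_{\tau,i}\|_4\lesssim\|f_\tau\|_4$ by Young's inequality. For fixed $i$ and small $\delta$, the frequencies of these pieces satisfy \eqref{point} with $\rho$ in one interval $J_i$ of length $\sim K^{-2}$. Run the argument above on $J_i\times[0,2\pi)$, with $\ell_j=|J_i|$ for all $j$. In Lemma \ref{step} we then have $M=1$, $a=0$ and $\eta_1=x+O(K^2\delta)=O(1)$, and the other estimates are unchanged. The sum over $i$ costs a power of $K$.
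\end{proof}

\section{The case of the quadratic surfaces}
\label{s4}

It remains to prove Proposition \ref{model}. Implicit constants may now depend on $C_0$. Put $f_k=0$ for $k\notin R$, and for $E\subset\R^2$ write
$$f_E=\sum_{k\in E\cap\Z^2}f_k,\qquad\mu(E)=\sum_{k\in E\cap\Z^2}\|f_k\|_4^2.$$
A \emph{square of side $h$} is an $h\times h$ array, and $c_\alpha$ denotes the center of the square $\alpha$. Let $Q(u,v)=au_1v_1+bu_2v_2$, so that $Q(p)-Q(p')=Q(p-p',p+p')$.

If $f_\alpha\overline{f_{\alpha'}}$ and $f_\beta\overline{f_{\beta'}}$ are not orthogonal in $L^2$, their Fourier supports meet. So there are points $p,p',q,q'\in\R^2$, within $O(1)$ of $\alpha,\alpha',\beta,\beta'$ respectively, with
\begin{equation}
\label{rect}
p-p'=q-q',\qquad|Q(p-p',p-q)|\lesssim1.
\end{equation}

The next lemma is a form of the bilinear decoupling of \cite{DW}, and the mechanism is theirs: two distant squares interact only along parallel strips, and inside a strip one meets the same problem at a smaller scale. We use a Whitney decomposition, in the spirit of \cite{TVV}, in place of their broad--narrow analysis of the strips and their localization in space. The orthogonality inside a strip is that of C\'ordoba and Fefferman \cite{Co}, \cite{Fe}.

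\begin{lem}
\label{bil}
Let $d\ge0$ be an integer, let $\nu>0$, and let $L\ge2$ be a power of two. Let $E,F$ be squares of side $\sigma\le L^d$ such that $v=c_E-c_F$ satisfies $|v|\ge L\sigma$ and $|Q(v)|\ge\nu|v|^2$. Then
$$\|f_Ef_F\|_2\lesssim_{d,\nu}L^2(\log L)^d\mu(E)^{1/2}\mu(F)^{1/2}.$$
\end{lem}

\begin{proof}
We induct on $d$, for all $\nu$ at once, and let constants depend on $d$ and $\nu$. H\"older's inequality gives the bound $\sigma^2\mu(E)^{1/2}\mu(F)^{1/2}$. This settles $d=0$, and lets us assume that $L$ is large in terms of $C_0$, $d$ and $\nu$.

Starting from $E\times E$, replace a product $\alpha\times\alpha'$ of squares of side $h$ by the sixteen products of their quarters whenever $h>1$ and $|c_\alpha-c_{\alpha'}|<Lh$. The resulting partition of $E\times E$ gives
$$|f_E|^2=\sum_{(\alpha,\alpha')}f_\alpha\overline{f_{\alpha'}}.$$
Each pair is either \emph{close}, with $h=1$ and $|c_\alpha-c_{\alpha'}|<L$, or \emph{distant}, with $Lh\le|c_\alpha-c_{\alpha'}|\le3Lh$. For a distant pair $Lh<2\sigma$, and hence $h\le L^{d-1}$.

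Expand $|f_F|^2$ in the same way. Delete from each expansion the terms that are orthogonal to all terms of the other, and call the remaining sums $G_E$ and $G_F$. Then
$$\|f_Ef_F\|_2^2=\int|f_E|^2|f_F|^2=\int G_E\overline{G_F}\le\|G_E\|_2\|G_F\|_2.$$
By symmetry it suffices to show that $\|G_E\|_2\lesssim L^2(\log L)^d\mu(E)$. The close pairs contribute at most $\sum_{k,k'\in E,\,|k-k'|<L}\|f_k\|_4\|f_{k'}\|_4\lesssim L^2\mu(E)$.

Let $e$ be the unit vector in the direction of $(bv_2,-av_1)$. Then $Q(e,v)=0$. Also $|Q(e)|\gtrsim1$, because $Q$ takes the value $ab\,Q(v)$ at $(bv_2,-av_1)$. Consider a distant pair of side $h$ occurring in $G_E$, and put $u=c_\alpha-c_{\alpha'}$. As it was not deleted, \eqref{rect} holds with $p-p'=u+O(h)$ and $p-q=v+O(\sigma)$. So $|Q(u,v)|\lesssim h|v|+Lh\sigma\lesssim h|v|$, which means that
\begin{equation}
\label{dir}
u=te+O(h),\qquad|t|\sim Lh.
\end{equation}
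Since $L$ is large, $|Q(u)|\gtrsim|u|^2$. The induction hypothesis gives
\begin{equation}
\label{ind}
\|f_\alpha f_{\alpha'}\|_2\lesssim L^2(\log L)^{d-1}\mu(\alpha)^{1/2}\mu(\alpha')^{1/2}.
\end{equation}

Cut the plane into strips $T$ of width $h$ parallel to $e$. Let $G_{h,T}$ be the part of $G_E$ coming from the distant pairs of side $h$ with $c_\alpha\in T$. By \eqref{dir}, both squares of such a pair lie in a concentric strip $T^*$ of width $O(h)$. Suppose that two terms of $G_{h,T}$ are not orthogonal. Then \eqref{rect} holds with $p-p'=te+O(h)$ and $p-q=t'e+O(h)$ for some $t'$. It follows that $Lh|t'|\lesssim Lh^2+h|t'|$, so $t'=O(h)$ and $p'-q'=p-q=O(h)$. Each term of $G_{h,T}$ is therefore orthogonal to all but $O(1)$ of the others. With \eqref{ind} we obtain
$$\|G_{h,T}\|_2\lesssim\Big(\sum_{(\alpha,\alpha')\text{ in }G_{h,T}}\|f_\alpha f_{\alpha'}\|_2^2\Big)^{1/2}\lesssim L^2(\log L)^{d-1}\mu(E\cap T^*).$$
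The strips $T^*$ have bounded overlap. Summing over $T$ and over the $O(\log L)$ values of $h$ finishes the proof.
\end{proof}

The passage to the linear inequality is a version of the argument of Bourgain and Guth \cite{BG}. In $L^4$ it amounts to counting parallelograms.

\begin{proof}[Proof of Proposition \ref{model}]
Write $\Sigma=\sum_{k\in R}\|f_k\|_4^4$. We prove $\|f_R\|_4^4\le C_*|R|^{1+\epsilon}\Sigma$ by induction on $|R|$. The constant $C_*$ and a power of two $H$ will be chosen in terms of $C_0$ and $\epsilon$. If both sides of $R$ are at most $H$, H\"older's inequality suffices, provided $C_*\ge H^6$.

Otherwise, let $H\sigma$ be the longer side. Cover $R$ by $H'\le H$ rows of $H$ squares of side $\sigma$, each meeting $R$ in an array with $|R|/(HH')$ points. (If the shorter side is less than $\sigma$, then $H'=1$.) The set $Z=\{Q=0\}$ is either the origin or a pair of lines with slopes of size $\sim1$. In both cases $|Q(v)|\gtrsim\dist(v,Z)^2$.

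Call two squares $E,F$ of the cover \emph{transverse} if $\dist(c_E-c_F,Z)\ge3\sigma$. Fix an integer $d\ge9/\epsilon$, and let $L$ be the least power of two with $L^d\ge\sigma$. Cut two transverse squares into $L^2$ squares of side $\sigma/L$ each. Lemma \ref{bil} applies to every resulting pair, with $\nu\sim H^{-2}$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}
\label{tr}
\|f_Ef_F\|_2^2\lesssim_{H,\epsilon}L^8(\log L)^{2d}\mu(R)^2\lesssim_\epsilon|R|^\epsilon\mu(R)^2\le|R|^{1+\epsilon}\Sigma.
\end{equation}

Now expand over the squares of the cover:
$$\|f_R\|_4^4=\sum_{E_1,E_2,E_3,E_4}\int f_{E_1}\overline{f_{E_2}}f_{E_3}\overline{f_{E_4}}.$$
In a nonzero term $c_{E_1}-c_{E_2}+c_{E_3}-c_{E_4}=O(\sigma)$, so the centers form a parallelogram up to errors $O(\sigma)$. If two opposite sides both join transverse squares, we use Cauchy--Schwarz and \eqref{tr}. There are at most $H^8$ such terms, so they contribute at most $C_2|R|^{1+\epsilon}\Sigma$, with $C_2=C_2(C_0,H,\epsilon)$.

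In every other nonzero term, all four side vectors are within $O(\sigma)$ of $Z$. A translate of the $O(\sigma)$-neighborhood of $Z$ contains $O(1)$ centers from each row. Thus, given one vertex, there are $O(H')$ choices for each adjacent vertex, and then $O(1)$ choices for the last one. Each square therefore occurs in $O(H'H')$, hence in $O(HH')$, of these terms. By the inequality $4|z_1z_2z_3z_4|\le\sum|z_i|^4$ and the induction hypothesis, they contribute at most
$$C_1HH'\sum_E\|f_E\|_4^4\le C_1HH'\,C_*\Big(\frac{|R|}{HH'}\Big)^{1+\epsilon}\Sigma\le C_1H^{-\epsilon}C_*|R|^{1+\epsilon}\Sigma,$$
where $C_1$ depends only on $C_0$. Choosing $H^\epsilon\ge2C_1$ and then $C_*=\max(H^6,2C_2)$ closes the induction.
\end{proof}

\section{Final remarks}

The argument also yields the $l^2$ decoupling noted in \cite{BDK} for the outer half of the torus. If $ab>0$ then $Z=\{0\}$, and in the last paragraph of Section \ref{s4} each square occurs in only $O(1)$ terms. The same induction then gives $\|f_R\|_4^4\lesssim_\epsilon|R|^\epsilon\mu(R)^2$. In Lemma \ref{step}, the coefficients $a$ and $b$ have the signs of $\gamma''$ and $\gamma'$, and a coefficient that gets replaced may be given either sign. So for the boxes over the bands on which $\gamma'\gamma''\ge0$ we have
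$$\Big\|\sum_\tau f_\tau\Big\|_4\lesssim_{\gamma,\epsilon}\delta^{-\epsilon}\Big(\sum_\tau\|f_\tau\|_4^2\Big)^{1/2}.$$

Analyticity was used only to produce the bands. The proof applies without change to every smooth $\gamma$ whose second derivative vanishes nowhere to infinite order.

Section \ref{s4} depends on writing an $L^4$ norm as the $L^2$ norm of a product. For this reason it does not reach the exponent $6$ for the cone, or the higher dimensional results of \cite{LY3}.

\end{document}
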